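# Time-Optimal Coherent Splitting of Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast one bounded control, the curvature of a quadratic-plus-quartic trap, can transfer a condensate into the ground state of a double well. Let $\Omega$ be the largest available instability rate at the trap center, and let $D\gg1$ measure the well separation in oscillator lengths. For any fixed repulsive interaction, we construct ramps of duration $(2+o(1))\,\Omega^{-1}\ln D$ with fidelity arbitrarily close to one. For weak interactions we prove that the coefficient 2 is optimal: with any smaller coefficient, the fidelity of every ramp tends to zero. The speed limit is then twice the inverted-parabola estimate, and it is attained without additional control fields.

---

Dividing one condensate into two is the first step of trapped-atom interferometry and of many experiments on coupled quantum fields. The division should be quick, and it should leave both clouds in their motional ground states.

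Numerical optimal control (OC) is the usual way to reconcile these demands [1–3]. Kuriatnikov *et al.* [4] applied it to a calibrated quartic model and split a condensate in 350 μs. They compared this with a speed limit of about 200 μs, the simulated time for atoms in an inverted parabola to reach the wells. That estimate does not ask the atoms to stop, let alone to reach a ground state. The true minimal time, and its growth with the separation, were left open.

Here we solve this problem for large separations. We construct a shortcut that uses only the control of Ref. [4], and we prove a matching lower bound for weak interactions. All results are analytical.

*Fast splitting and unstable motion.—* Speed limits for splitting have been estimated by numerical optimization at fixed trap parameters [3]. Fast-forward shortcuts [5] require a potential whose entire shape is adjustable, and small-time controllability theorems [6] use unbounded controls. The closest precursors of our ramp release a packet from the top of a static barrier. Roda-Llordes *et al.* [7] proposed this for creating large superpositions, and Paul [8] analyzed the return of the packet along the separatrix. These evolutions do not end in the double-well ground state. We show that weak pulses on the separatrix can make them do so.

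*Control model.—* We use the Gross–Pitaevskii equation (GPE) of Ref. [4], with potential $a_2(t)x^2+a_4x^4$, coupling $g_\perp$ and a wave function of unit norm. Let $-m\Omega^2/2$ be the most negative available $a_2$. In units of $1/\Omega$ and $\ell=\sqrt{\hbar/m\Omega}$,

$$i\partial_t\psi=\left[-\tfrac12\partial_x^2+V+\gamma|\psi|^2\right]\psi,\qquad V=\tfrac12u(t)x^2+D^2U(x/D).\tag{1}$$

Here $D=\ell^{-1}\sqrt{m\Omega^2/4a_4}$, $\gamma=g_\perp/\hbar\Omega\ell$, and $U(q)=q^4/4$ for $|q|\le3/2$. Since a real trap does not remain quartic far away, we continue $U$ as any smooth even function with $0\le U''\le7$ and bounded higher derivatives. The trajectories used by our ramp stay in the quartic region.

A ramp is any piecewise continuous $u:[0,T]\to[-1,3]$. The initial state is the ground state at a fixed $u_i\in(0,3]$. The target $\psi_f$ is the ground state at a fixed $u_f=-\nu^2\in[-1,0)$, with wells at $\pm\nu D$. We use the fidelity $F=|\langle\psi_f,\psi(T)\rangle|^2$, which tests sloshing, breathing and all higher modes together.

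For orientation, rescaling Eq. (1) at $\gamma=0$ gives a gap of order $D^{-2/3}$ in a window $|u|\lesssim D^{-4/3}$. The usual adiabatic criterion therefore asks for a linear ramp of duration $T\gg D^2$.

*Shortcut along the separatrix.—* A logarithmic time suffices.

**Theorem 1.** *Fix $\gamma\ge0$ and $\delta,\eta>0$. For all large $D$ there is a ramp with $T\le(2+\eta)\ln D$ and $F\ge1-\delta$. The same holds if $\gamma\to0$ as $D\to\infty$.*

The ramp has four stages.

1. A quench to $u\approx-1$ stretches the cloud into a thin phase-space filament on the two lobes of the separatrix. This takes a time $\ln D$.
2. A fixed number of weak pulses redistribute the density along the filament. This takes an arbitrarily small fraction of $\ln D$.
3. One more pulse acts as a lens in time. During a further time $\ln D$, each half contracts to a packet of oscillator size.
4. A segment with $u=0$, of bounded duration, brings both packets to rest in the wells.

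The filament is dilute, so interactions matter only near the beginning and the end. We include them there without assuming that they are weak (Appendices A, B and D).

*Pulse engineering.—* In the variable $q=x/D$, classical motion obeys $\ddot q=-uq-q^3$. At $u=-1$ we label a trajectory by its energy $E=\dot q^2/2-q^2/2+q^4/4$ and the time $s$ at which it passes the outer turning point. The separatrix is $q=\sqrt2\,\mathrm{sech}(t-s)$.

To first order, a pulse $u=-1+v(t)$ changes the energy by the Melnikov integral [9]

$$\Delta E(s)=\partial_s\!\int v(t)\,\mathrm{sech}^2(t-s)\,dt.\tag{2}$$

If $\Delta E=W'$ with $W$ analytic and decaying in a wide enough strip, this is inverted by

$$v(t)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}W(t+i\vartheta)\,d\vartheta.\tag{3}$$

One scalar control can thus assign a prescribed energy to every point of the filament. Appendix C removes the higher-order errors.

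A trajectory with small $E<0$ returns after a time close to $\ln(16/|E|)$. The profile $E=-16\varepsilon e^{-h(s)}$ therefore changes the arrival times from $s$ to $s+h(s)$, apart from a common delay $\ln(1/\varepsilon)$. This is stage 2. The profile $E=-16e^s/D$ makes all arrival times equal, which is stage 3. Its leading pulse shape is $v=-16e^t/(\pi D)$.

*The sharp speed limit.—* A logarithmic time is necessary at every fixed $\gamma$. Let $\mathcal E$ be the GPE energy functional evaluated with $u=1$. Along any ramp,

$$\dot{\mathcal E}=(1-u)\,\mathrm{Re}\langle xp\rangle\le2\mathcal E.$$

A fixed positive fidelity requires $\mathcal E(T)\ge cD^2$, so $T\ge\ln D-O(1)$. This is a rigorous form of the inverted-parabola estimate. For weak interactions it can be doubled.

**Theorem 2.** *Let $D\to\infty$ with $\gamma\ln D\to0$, and fix $\eta\in(0,1)$. Then $F\to0$ uniformly over all ramps with $T\le2(1-\eta)\ln D$.*

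While the filament is much shorter than $D$, it is close to a polynomial curve of bounded degree. Such a curve cannot gather a finite fraction of the atoms in a region much smaller than itself. The cloud must first grow almost to the full separation, and compressing it takes as long again (Appendix E).

In this regime the two theorems give, for every fixed fidelity threshold in $(0,1)$,

$$\boxed{\,T_{\min}=\frac{2+o(1)}{\Omega}\,\ln D\,}.\tag{4}$$

The condition on $\gamma$ holds automatically when all trap curvatures are scaled up at fixed $a_4$ and $g_\perp$, because then $\gamma\propto D^{-1/3}$.

*Conclusion and outlook.—* Curvature control alone can split a repulsive condensate in a time of optimal order $\ln D$. For weak interactions, Eq. (4) also fixes the leading coefficient. At fixed $\gamma>0$ we have placed that coefficient between 1 and 2, and its value remains open.

The ratio $350/200$ in Ref. [4] is close to 2, but the moderate separation there does not allow a test of an asymptotic law. We have worked within the one-dimensional GPE and have not treated control noise or number squeezing. At finite $D$, our ramps provide structured starting points for numerical OC.

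## Appendix

Below, $H=-\partial_x^2/2+V$, norms of wave functions are $L^2$ norms unless indicated, and $I$ runs over consecutive unit time intervals. Constants do not depend on $D$.

### *Appendix A. Interactions*

All spatial derivatives of $V$ of order at least two are bounded, uniformly in $D$ and in the ramp. We use the standard Strichartz theory for such potentials [10]:

- If $(i\partial_t-H)\phi=r$, the $L^4$ and $L^6$ norms of $\phi$ on $I\times\mathbb R$ are at most $C(\|\phi(\min I)\|+\int_I\|r\|)$.
- For bounded $\gamma$, these norms are bounded for normalized GPE solutions. They depend Lipschitz continuously on the initial data and on small source terms.

Let $\psi,\tilde\psi$ be GPE solutions, and let $\psi_{\rm lin}$ be the linear solution with the initial value of $\psi$. Then

$$\Big|\big[\langle\phi,\psi\rangle\big]_t^{t'}\Big|\le\int_t^{t'}\!\|r\|+C\gamma\sum_I\|\phi\|_{L^4(I\times\mathbb R)},\tag{A1}$$

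$$\|\psi-\tilde\psi\|(t')\le\|\psi-\tilde\psi\|(t)\,\exp\Big(C\gamma\sum_I\|\tilde\psi\|_{L^4(I\times\mathbb R)}\Big),\tag{A2}$$

$$\|\psi-\psi_{\rm lin}\|(T)\le C\gamma(1+T).\tag{A3}$$

For (A1), differentiate the overlap and use Hölder's inequality. For (A2), apply Hölder's inequality and the Lipschitz bound on each $I$ to

$$\partial_t\|\psi-\tilde\psi\|^2\le2\gamma\int(|\psi|+|\tilde\psi|)\,|\tilde\psi|\,|\psi-\tilde\psi|^2dx.$$

Equation (A3) is Duhamel's formula combined with the $L^6$ bound.

*Bounded times.* As $D\to\infty$, a packet centered on a classical trajectory obeys, in the comoving frame, the GPE with potential $k(t)x^2/2$, where $k=V''$ on the trajectory (cf. [11]). Indeed, the Taylor remainder is a vanishing source term. So are the cross terms between two packets whose distance diverges. By energy comparison and uniqueness of the repulsive ground state, the initial state tends to a harmonic GPE ground state. Likewise, $\psi_f$ approaches a sum of two such states of mass $1/2$.

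*Escape profiles.* Suppose $\ddot b=-kb$ and $|b|$ grows monotonically and exponentially. Following the lens method [12], write the solution of the limiting equation as

$$|b|^{-1/2}e^{i\dot bx^2/2b}f(t,x/b).\tag{A4}$$

Then $if_t=-f_{yy}/(2b^2)+\gamma|f|^2f/|b|$. The quantity $Y=\|f_y\|^2+\gamma|b|\|f\|_4^4$ satisfies $\dot Y\le Y\,\partial_t\ln|b|$. Hence $\|f\|_\infty^2\le C|b|^{1/2}$.

The nonlinear term is therefore integrable in time in $L^2$. Since $b^{-2}$ is also integrable, $f(t)$ converges in $L^2$. We call its limit the escape profile. The $L^4(I\times\mathbb R)$ norms of (A4) are $O(|b|^{-1/8})$ and thus summable. The same statements hold backward in time.

### *Appendix B. Quantum states on a filament*

We superpose frozen Gaussians [13]. A related description of stretched packets is given in [14].

Let $z=(X,P)(t,\sigma)$ be classical trajectories, with $\sigma$ in a compact interval $J$. Primes on $X,P,S,Z$ and on amplitudes denote $\partial_\sigma$. Put $Z=X'+iP'$, and assume

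$$|Z|\ge M(t)/C,\qquad |Z|+|Z'|+|Z''|\le CM(t),\qquad1\le M\le CD.\tag{B1}$$

Choose $S$ with $S'=PX'$ and $\dot S=P^2/2-V(X)$. For a smooth amplitude $\alpha$ supported inside $J$, define

$$K_t[\alpha]=\frac1{\sqrt{2\pi}}\int\alpha Z^{1/2}g_\sigma\,d\sigma,\qquad g_\sigma=e^{-w^2/2+iPw+iS},\quad w=x-X.$$

**Lemma 1.** *The function $\phi=K_t[\alpha]$ has the following properties.*

*(i) $\|(i\partial_t-H)\phi\|\le C(M^{-2}+D^{-1})$.*

*(ii) $\|\phi\|_{L^4(I\times\mathbb R)}\le CM^{-1/40}$.*

*(iii) Suppose $|X'|\ge M/C$ and $M\to\infty$. Up to a constant phase and an $L^2$ error $o(1)$, $\phi$ equals $\alpha|X'|^{-1/2}e^{iS}$ at $x=X(\sigma)$.*

*Proof.* Divide $J$ into a bounded number of intervals on which $|z(\sigma)-z(\tilde\sigma)|\ge M|\sigma-\tilde\sigma|/C$. Overlaps of packets decay rapidly with phase-space distance, so Schur's test gives

$$\Big\|\int f\,g_\sigma\,d\sigma\Big\|\le CM^{-1/2}\|f\|_{L^2(J)}.\tag{B2}$$

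This remains true if $e^{-w^2/2}$ is replaced by any bounded family of Schwartz functions.

(i) Differentiation gives $\partial_\sigma g_\sigma=wZg_\sigma$ and

$$(i\partial_t-H)g_\sigma=\left[\tfrac12(1-V''(X))w^2-\tfrac12-\mathcal R\right]g_\sigma,$$

where $\mathcal R=O(|w|^3/D)$ is the Taylor remainder. It contributes $O(1/D)$ by (B2). Two integrations by parts yield

$$\int fw^2g_\sigma\,d\sigma=\int\Big[\frac{fX'}Z+\Big(\frac{(f/Z)'}Z\Big)'\Big]g_\sigma\,d\sigma.$$

Take $f=\alpha Z^{1/2}(1-V'')/2$. The second term contributes $O(M^{-2})$. The remaining terms, including the time derivative of $Z^{1/2}$, sum to a multiple of $i\dot Z+(1-V'')X'-Z$. This vanishes by Hamilton's equations.

(ii) On $I$, $M$ varies by a bounded factor. Put $\vartheta=M^{-1/5}$, which we may assume small. Write $\phi=\phi_1+\phi_2$, where $\phi_1$ comes from the labels with $|X'|<\vartheta M$.

Near a vertical tangent, $\arg Z$ rotates at a speed close to one. Each label therefore contributes to $\phi_1$ for a time $O(\vartheta)$, and (B2) gives $\int_I\|\phi_1\|^2\le C\vartheta$.

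The other labels are covered by $O(1/\vartheta)$ intervals on which $|X'|\ge\vartheta M/2$. Integrating $e^{-w^2/2}$ over them gives $|\phi_2|\le\lambda:=CM^{-1/2}\vartheta^{-2}$. Separating $|\phi|\le2\lambda$ from its complement, we obtain

$$\iint|\phi|^4\le C\lambda^2+C\vartheta^{1/2}\|\phi\|_{L^6(I\times\mathbb R)}^3\le CM^{-1/10}.$$

Here the $L^6$ norm is bounded by (i) and the Strichartz estimate.

(iii) This is Laplace's method at the point $\sigma_0$ where $w=0$. The exponent there is $iS(\sigma_0)-X'Z(\sigma-\sigma_0)^2/2+\cdots$, and $\mathrm{Re}(X'Z)=X'^2$. ∎

### *Appendix C. Construction of the pulses*

Put $R=(\ln D)^{3/4}$ and $\varepsilon=D^{-\kappa}$, with $0<\kappa\le1$ fixed. Here and in Appendix D, $\lesssim$ allows a factor $e^{CR}=D^{o(1)}$. A quantity is *negligible* if it is $O(e^{-cR^2})$, hence smaller than every power of $1/D$.

Let $Q(t,E)$ be the trajectory at $u=-1$ with its outer turning point at $t=0$. By Gronwall's inequality around $\sqrt2\,\mathrm{sech}\,t$, it is analytic for $|\mathrm{Re}\,t|\le5R$, $|\mathrm{Im}\,t|\le\pi/2-\beta$ and $|E|\le e^{-CR}$, for any fixed $\beta>0$. Its derivatives there are $\lesssim1$. Substituting $(q,\dot q)=(Q,\dot Q)(t-s,E)$ at $u=-1+v$ gives the exact equations

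$$\dot s=-vQ\,\partial_EQ,\qquad\dot E=-vQ\dot Q.\tag{C1}$$

**Lemma 2.** *Let $E_{\rm in},E_{\rm out}$ be analytic and $\lesssim\varepsilon$ for $|\mathrm{Re}\,s|\le R$, $|\mathrm{Im}\,s|\le\pi$, and real on the real axis. There is a real pulse on $[-3R,3R]$, with $|v|\lesssim\varepsilon$, that maps*

$$(s,E_{\rm in}(s))\mapsto(\tilde s,E_{\rm out}(\tilde s)+O(D^{-10})),\qquad|\tilde s-s|\lesssim\varepsilon.$$

*This holds uniformly on bounded subsets of $|\mathrm{Im}\,s|\le1$.*

*Proof.* We first solve the linear problem. Let $\Delta$ be analytic on the rectangle $|\mathrm{Re}\,s|\le r$, $|\mathrm{Im}\,s|\le\pi-\beta$, where $r$ is a fixed fraction of $R$, and real on the real axis. Let $W(s)=\int_0^s\Delta$. Define

$$G(s)=\frac1{2\pi i}\int\frac{W(\zeta)e^{-(\zeta-s)^2}}{\zeta-s}\,d\zeta,$$

integrating only over the two horizontal sides of the counterclockwise boundary.

On the whole strip $|\mathrm{Im}\,s|\le\pi-2\beta$, the function $G$ is analytic and $\lesssim\sup|\Delta|$. It has Gaussian decay beyond $|\mathrm{Re}\,s|=r$. For $|\mathrm{Re}\,s|\le r/2$ the omitted vertical sides are negligible, so $G'-\Delta$ is negligible by Cauchy's formula.

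Define $\tilde v$ by Eq. (3) with $G$ in place of $W$. It is real on the real axis and analytic for $|\mathrm{Im}\,t|\le\pi/2-2\beta$. Its derivative is $[G(t+i\pi/2)-G(t-i\pi/2)]/2\pi i$. Integration by parts and the residue theorem give

$$\partial_s\!\int\tilde v(t)\,\mathrm{sech}^2(t-s)\,dt=\frac1{2\pi i}\oint\frac{G(\zeta)\,d\zeta}{\sinh^2(\zeta-s)}=G'(s).\tag{C2}$$

To iterate, we must preserve the width of the strip. For a complex entering value $s$, we therefore integrate (C1) along

$$t=s/2+\tau,\qquad-3R\le\tau\le3R.$$

If $|\mathrm{Im}\,s|\le\pi-4\beta$, both $t$ and $t-s$ stay within $\pi/2-2\beta$ of the real axis. The outgoing data are then analytic in $s$. Equation (C2) extends to these paths by analytic continuation, with negligible tails.

For $|v|\lesssim\varepsilon$, both $s$ and $E$ change by $\lesssim\varepsilon$. On a slightly smaller rectangle, the outgoing curve is thus an analytic graph with slope $\lesssim\varepsilon$. By (C1) and Gronwall's inequality, adding $\tilde v$ changes this graph by $G'$, up to terms $\lesssim\varepsilon\sup|\tilde v|$.

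Start from $v=0$ and repeatedly take $\Delta$ to be the remaining mismatch with $E_{\rm out}$. Each step replaces $(r,\beta)$ by $(r/4,5\beta)$ and reduces the mismatch by a factor $\lesssim\varepsilon$, up to negligible terms. A fixed number of steps exceeding $10/\kappa$ suffices, and we choose the initial $\beta$ small enough to allow them.

Finally, for bounded $s$ with $|\mathrm{Im}\,s|\le1$, deform the path to $[-3R,3R]$. The pulse is negligible on the connecting segments. ∎

### *Appendix D. Proof of Theorem 1*

We use the baseline $u=-\omega^2$, with $\omega<1$ close to one, so that weak pulses of either sign are admissible. A change of units restores the baseline $-1$. It changes $D$ and $\gamma$ by constant factors, keeps $\nu^2<2$, and costs a factor $1/\omega$ in time. By parity it suffices to describe the right half of the cloud.

**Braking.** Take an outgoing trajectory with small energy $E$, and switch to $u=0$ when $q^2=\nu^4/2-2E$. This point lies below $q=\nu$, and the new energy is $E+q^2/2=\nu^4/4$. The trajectory therefore stops at $q=\nu$ after a bounded time. We then switch to $u_f$. We time these switches for the trajectory $Q(t-\tau_*,-A/D)$, with $A$ and $\tau_*$ chosen below.

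**Profiles to be matched.** Let $f_{\rm in}(y)$ be the escape profile of the initial state, for $b=e^t$. With $y=2\sqrt2e^{-\sigma}$, put $\alpha_0(\sigma)=y^{1/2}f_{\rm in}(y)$. By parity, $\|\alpha_0\|^2=1/2$.

Let $\tilde\psi$ be the GPE solution that ends at $\psi_f$. In the limiting equation, follow its right packet backward through the braking segment and along the separatrix. The function $b=\partial_EQ(t-\tau_*,0)$ grows exponentially in this direction and defines an escape profile $f_{\rm out}$.

Relative to the trajectory $E=0$, the packet is displaced by $-A(b,\dot b)$, so its profile becomes $f_{\rm out}(y+A)$. Choose $A$ such that this function has norm below $\delta$ on $y>0$. With $y=-16e^s$, put $\alpha_1(s)=|y|^{1/2}f_{\rm out}(y+A)$.

Choose $\alpha\in C_c^\infty$ within $\delta$ of $\alpha_0$. An increasing diffeomorphism $\Gamma$ acts unitarily by $(\Gamma_*\alpha)(\Gamma(\sigma))=\alpha(\sigma)/\sqrt{\Gamma'(\sigma)}$. We can choose $\Gamma$ and a real polynomial $\theta$ such that

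$$\|e^{i\theta(-16e^s)}\Gamma_*\alpha-\alpha_1\|\le C\delta.\tag{D1}$$

To do so, approximate $|\alpha_0|$ and $|\alpha_1|$ by smooth positive functions of equal norm that agree outside a compact set. Matching the cumulative integrals of their squares defines $\Gamma$, which is the identity outside a compact set. Polynomials then approximate the remaining phase in measure on compact sets.

Such a $\Gamma$ is the flow of a smooth, compactly supported, time-dependent vector field. Approximate that field in $C^1$ on a large interval by trigonometric polynomials, and use Euler steps. Keeping (D1), we may thus assume

$$\Gamma=(\mathrm{id}+h_{n-1})\circ\cdots\circ(\mathrm{id}+h_0),$$

where the $h_k$ are real trigonometric polynomials with $|h_k|,|h_k'|\le1/4$ for $|\mathrm{Im}\,s|\le5$. Only now do we choose $\kappa$, with $n\kappa$ as small as desired and less than one.

**Pulse sequence.** Near the saddle there are analytic normal coordinates $\xi_\pm$ in which $E$ is a function of $\xi_-\xi_+$ [15]. Between successive outer turning times $t_-$ and $t_+$,

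$$\xi_\pm=c_\pm(E)\,e^{-\lambda(E)|t-t_\pm|},\tag{D2}$$

with analytic coefficients, $c_\pm(0)\ne0$ and $\lambda(0)=1$. The period is consequently

$$\mathcal T(E)=\lambda(E)^{-1}\ln\big(16/(-E)\big)+O(E),$$

with an analytic remainder. The constant 16 follows from $Q(t,0)\sim2\sqrt2e^{-|t|}$.

Apply pulses centered at $\tau_k=(1+k\kappa)\ln D$ for $k=0,\dots,n$. In loop $k$, measure $s$ from $\tau_k$. Initially $E=0$ and $s=\sigma$, with $\sigma$ in an interval $J$ containing the support of $\alpha$ in its interior.

For $k<n$, use Lemma 2 with $E_{\rm out}=-16\varepsilon e^{-h_k(s)}$. The entering value for the next loop is

$$s+\mathcal T(E_{\rm out}(s))-\kappa\ln D=s+h_k(s)+O(\varepsilon\ln D).$$

This map has an analytic inverse on $|\mathrm{Im}\,s|\le4$. The next incoming curve therefore satisfies the hypothesis of Lemma 2.

For the last pulse, define $E_{\rm out}$ by

$$s+\mathcal T(E)=\ln D+D^{-1}\theta'(DE).\tag{D3}$$

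With $E=-16e^\zeta/D$, this reads $\zeta=s+$ terms $\lesssim1/D$. A contraction argument gives an analytic solution on the required rectangle. Setting $\tau_*=\tau_n+\ln D$, the final trajectories are

$$q=Q\big(t-\tau_*-\theta'(y)/D,\;y/D\big),\qquad y=-16e^{\Gamma(\sigma)}+o(1).\tag{D4}$$

The errors $O(D^{-10})$ from Lemma 2 grow by a total factor $\lesssim\varepsilon^{-n}D\le D^2$ and do not affect what follows. All these estimates hold in a fixed complex neighborhood of $J$, so they may be differentiated in $\sigma$.

**Filament condition.** We claim that (B1) holds with

$$M(t)=D\max_ke^{-|t-\tau_k|}$$

on $[t_0,\tau_*-t_1]$, for large fixed $t_0,t_1$. The constants are independent of $t_0$ and $t_1$.

Before the first pulse this follows from the explicit separatrix. During a pulse, the curve in the variables $(q,\dot q)$ differs from a separatrix arc by $\lesssim\varepsilon$. This is much smaller than the length of that arc, which is at least $ce^{-3R}$.

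Between pulses, $\partial_\sigma t_\pm$ are bounded above and below, and $E\ln D\to0$. Equation (D2) then gives $|\partial_\sigma\xi_\pm|\asymp|\xi_\pm|$, with higher derivatives $O(|\xi_\pm|)$.

After the last pulse, the estimates for $\xi_-$ are unchanged, while the derivatives of $E$ and $t_+$ are $O(1/D)$. The derivatives of $\xi_+$ are therefore $O(|\xi_+|(1+|\ln|\xi_+||)/D)$. This is $O(|\xi_-|)$, because $|\xi_-\xi_+|\asymp1/D$. The claim follows.

**Quantum evolution.** Let $\phi$ be $K_t[\alpha]$ plus its mirror image. By Lemma 1(i,ii) and (A1), the overlap $\langle\phi,\psi\rangle$ changes on $[t_0,\tau_*-t_1]$ by at most

$$C(e^{-t_0/40}+e^{-t_1/40})+o(1).$$

We take $D\to\infty$ first and then $t_0,t_1\to\infty$.

At $t_0$ the limiting curve is $X=P=2\sqrt2e^{t_0-\sigma}$, with $S=X^2/2$. By Lemma 1(iii) and (A4), $\phi$ is within $C\delta$ of $\psi$, up to a constant phase.

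At $\tau_*-t_1$, use the frame of the trajectory $E=0$. By (D4) the limiting curve is

$$(X,P)=y\,(b,\dot b)-\theta'(y)\,(\dot Q,\ddot Q).$$

Differentiating the energy with respect to $E$ gives $\dot Q\dot b-\ddot Qb=1$. Hence $P=\dot bX/b+\theta'(y)/b$, and up to a constant in $S$,

$$X/b=y+O(e^{-2t_1}),\qquad S=\frac{\dot bX^2}{2b}+\theta(y)+O(e^{-2t_1}).$$

Lemma 1(iii) and (D1) now place $\phi$ within $C\delta$ of $\tilde\psi$, up to a phase. The constants multiplying $\delta$ are absolute. Thus $|\langle\tilde\psi,\psi\rangle|\ge1-C\delta$ at this time.

Finally, apply (A2) up to the end of the ramp. By the summability noted after (A4), its exponential factor is bounded independently of $t_1$ and $\delta$. We obtain

$$1-F\le C\delta,\qquad T=\omega^{-1}(2+n\kappa)\ln D+O(1).$$

Since $\delta$, $n\kappa$ and $1-\omega$ can be arbitrarily small, the theorem follows. If $\gamma\to0$, the same proof applies with the escape profiles for $\gamma=0$. ∎

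### *Appendix E. Proof of Theorem 2*

By (A3) we may set $\gamma=0$. By Appendix A we may take the initial state to be Gaussian. It suffices to bound the final overlap with a Gaussian $g_f$ of fixed width centered at $z_f=(\nu D,0)$. All estimates below are uniform in the ramp.

**Stretching rate.** Consider $\ddot b=-k(t)b$ with $-1\le k\le10$, which covers the range of $V''$. Put $r=\dot b/b$ and $\mathcal N=|b|e^{B(r)}$, where $B$ is continuous and

$$B(r)=\ln(1+r)\quad(r\ge1),\qquad B'(r)=\frac{r-1}{r^2+10}\quad(r\le1).$$

The quantity $\mathcal N$ is comparable to $|(b,\dot b)|$. Away from zeros of $b$,

$$\partial_t\ln\mathcal N=r-B'(r)(k+r^2)\le1.$$

At a zero of $b$, the ratio $\mathcal N/|\dot b|$ drops from

$$\frac2{\sqrt{11}}\exp\frac{\pi/2+\arctan(1/\sqrt{10})}{\sqrt{10}}\approx1.09$$

to 1. Solutions therefore grow at most as $Ce^{|t|}$.

Let $\Phi_{t,t'}$ be the classical flow from $t'$ to $t$. Since $\partial_x^{j+1}V=O(D^{1-j})$ for $j\ge1$, induction with Duhamel's formula gives

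$$|\partial^j\Phi_{t,t'}|\le C_jD^{1-j}e^{j|t-t'|},\qquad j\ge1.\tag{E1}$$

**Transport of a cutoff.** Let $\chi$ be a fixed smooth bump, rescaled to equal one within a distance $r_*=D^{1-3\eta/4}$ of a point $z_c$ and to vanish beyond $2r_*$. For $|t-t'|\le T/2$, (E1) gives $\partial^j(\chi\circ\Phi_{t,t'})=O(D^{-j\eta/4})$.

In Weyl quantization, the Moyal bracket with $H$ differs from the Poisson bracket only through derivatives of $V$ of order at least three, which are $O(1/D)$. The Calderón–Vaillancourt theorem, as in the usual Egorov argument [16], then gives

$$\mathcal U_{t,t'}^\dagger\,\mathrm{Op}(\chi)\,\mathcal U_{t,t'}=\mathrm{Op}(\chi\circ\Phi_{t,t'})+O(T/D)\tag{E2}$$

in operator norm, where $\mathcal U$ is the propagator. On a packet of fixed width, the operator on the right acts as the value of its symbol at the packet center. The remainder is $D^{-\eta/4}$ times a packet with a uniformly bounded Schwartz profile.

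**The state at half time.** Let $L_t$ be the linearized flow at the origin, composed with the fixed squeezing that produces the initial Gaussian from $e^{-x^2/2}$. Put $m(t)=\|L_t\|$ and $\rho=D^{\eta/8}$. Let $t_a$ be the last time in $[0,T/2]$ with $m\le\rho$.

For $t\le t_a$, both $m\le Ce^t$ and $m\le C\rho e^{t_a-t}$ hold, so $m^2\le C\rho D^{1-\eta}$. Dropping the anharmonic term up to $t_a$ thus changes the state by at most

$$C\int D^{-2}m^4dt\le CT\rho^2D^{-2\eta}\to0.$$

Suppose first that $t_a=T/2$, and take $z_c=z_f$. The symbol $\chi\circ\Phi_{T,T/2}$ vanishes for $|z|\le cD^\eta$, whereas the Gaussian has width at most $\rho$. Equation (E2) then gives $F\to0$.

Otherwise $m(t_a)=\rho$. Let $\mathbf e$ be the unit vector most stretched by $L_{t_a}$. A Gaussian integral represents the state at $t_a$ as $K[\alpha]$ on the line $z=\sigma L_{t_a}\mathbf e$, with $\alpha\to\pi^{-1/4}e^{-\sigma^2/2}$. At a cost $\delta$ in norm, we replace $\alpha$ by a fixed smooth function supported inside an interval $J\ni0$.

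On $[t_a,T/2]$ we have $m\ge\rho$. In the eigenbasis of $L_t^{\mathsf T}L_t$, the off-diagonal element of its time derivative is $O(1)$, and the eigenvalue gap is $m^2-m^{-2}$. The eigenvectors thus turn by $O(T\rho^{-2})$, and $|L_t\mathbf e|\ge m(t)/2$.

Next use $m(t')\le Ce^{t'}$ and $m(t')\le Ce^{t-t'}m(t)$. As long as $|z|\le Cm$, the cubic force contributes at most

$$C\int_{t_a}^te^{t-t'}D^{-2}m(t')^3dt'\le CTD^{-2\eta}m(t).$$

By continuity, $z(t,\sigma)=\sigma L_t\mathbf e+o(m)$ up to $T/2$. This holds for complex $\sigma$ in any fixed disk, so Cauchy's estimates give (B1) with $M=m$. Lemma 1(i) yields

$$\|\psi(T/2)-K_{T/2}[\alpha]\|\le\delta+o(1).\tag{E3}$$

**A short filament cannot concentrate.** Continue the classical trajectories beyond $T/2$. Let $t_b$ be the first time at which $\max_J|z|$ reaches $\Lambda=D^{1-\eta/2}$, or $T$ if this never happens. Since $|z|\le CD^{1-\eta}$ before half time, $t_b\ge T/2$. Choose $z_c=\Phi_{t_b,T}(z_f)$. We claim that the set

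$$J_c=\{\sigma\in J:|z(t_b,\sigma)-z_c|\le2r_*\}$$

has vanishing measure. If $\Lambda$ is never reached, $J_c$ is empty.

Otherwise divide $[t_a,t_b]$ into at most $8/\eta+1$ steps of length at most $(\eta/4)\ln D$. In each step, replace the flow by its Taylor polynomial of degree $j-1$ at the origin. By (E1), the error on $|z|\le2\Lambda$ is $O(D^{1-j\eta/4})$. For $j\ge20/\eta$ this is $O(D^{-4})$, and later steps amplify it by at most $CD^2$. Hence $z(t_b,\sigma)$ is within $o(1)$ of a polynomial in $\sigma$ whose degree is bounded by some $N(\eta)$.

We have $z(t_b,0)=0$ and $\max_J|z|=\Lambda$. One component of this polynomial minus $z_c$ therefore has modulus at least $\Lambda/4$ somewhere on $J$. The Remez inequality [17] states that a real polynomial $p$ of degree at most $N$ obeys

$$\max_J|p|\le(4|J|/|J_c|)^N\sup_{J_c}|p|.$$

It follows that $|J_c|\le C(r_*/\Lambda)^{1/N}=CD^{-\eta/4N}$, which proves the claim.

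Equations (E2), (E3) and (B2) now give

$$\|\mathrm{Op}(\chi)\psi(t_b)\|\le C\delta+C\|\alpha\|_{L^2(J_c)}+o(1)=C\delta+o(1).$$

On the other hand, $T-t_b\le T/2$ and $\chi(\Phi_{t_b,T}z_f)=1$. Equation (E2) therefore gives

$$\|(1-\mathrm{Op}(\chi))\,\mathcal U_{t_b,T}\,g_f\|\to0.$$

Together these imply $|\langle g_f,\psi(T)\rangle|\le C\delta+o(1)$. Since $\delta$ is arbitrary, $F\to0$. ∎
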